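\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\FA}[1]{\textup{(FA$_{#1}$)}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rist}{rist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Branch groups and CAT(0) spaces]{Euclidean images of branch groups, and fixed points in finite-dimensional CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a finitely generated branch group fixes a point in every
complete CAT(0) space of dimension at most $n$ on which it acts, provided
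that it does so in $\R^n$. More precisely, every such action receives an
equivariant Lipschitz map from a Euclidean space of dimension at most $n$.
We also realize every finitely generated virtually abelian group as a
quotient of a finitely generated branch group.
\end{abstract}

\maketitle

\section*{Introduction}

A tree is a CAT(0) space of dimension one, and Serre's property (FA) is the
first of a sequence of fixed point properties. We say that a group has
\emph{property} \FA{n} if each of its isometric actions on a complete CAT(0)
space of dimension at most $n$ has a global fixed point. Farb~\cite{Farb}
studied these properties for semisimple actions. Like Bridson~\cite{Br25},
we allow parabolic isometries, and we do not ask the space to be locally
compact or to be a complex.

The obvious obstruction to \FA{n} is an action on $\R^n$ without a fixed
point. Delzant and Grigorchuk~\cite{DG} proved that for actions of finitely
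generated branch groups on trees there is no other: such a group fails to
have (FA) exactly when it maps onto $\Z$ or onto the infinite dihedral group.

In higher dimensions the known results need additional hypotheses. Izeki and
Karlsson~\cite{IK} obtained \FA{n}, for all $n$, for the finitely generated
just infinite branch groups which carry a finitely supported symmetric random
walk of zero drift. Hou, Izeki, Ji, Karlsson and Wu~\cite{HIJKW} then showed
that a finitely generated \emph{amenable} group has \FA{n} as soon as all its
actions on $\R^n$ have fixed points, and that finitely generated groups of
bounded exponent have \FA{n}. Branch groups can be very far from amenable.
By a theorem of Kionke and Schesler~\cite{KS}, every finitely generated
residually finite group embeds in a finitely generated branch group, and
there are non-amenable finitely generated torsion branch groups.

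We extend the theorem of Delzant and Grigorchuk to all dimensions, with no
additional hypothesis. Below, $R_m$ is the rigid stabilizer of level $m$ and
$N_m$ is the number of its factors; see Section~\ref{s:def}.

\begin{theorem}\label{t:A}
Let $G$ be a finitely generated branch group, let $n\ge1$, and let $m$ be a
level with $N_m>n$. The following are equivalent.

\textup{(i)} $G$ has property \FA{n}.

\textup{(ii)} Every isometric action of $G$ on $\R^n$ has a fixed point.

\textup{(iii)} The real representation $(R_m/R_m')\otimes\R$ of the finite
group $G/R_m$ has no irreducible constituent of dimension at most $n$.
\end{theorem}

In particular, all finitely generated just infinite branch groups and all
finitely generated torsion branch groups have \FA{n} for every $n$. Thus the
conjecture of Norin, Osajda and Przytycki~\cite{NOP} on actions of torsion
groups holds for branch groups.

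Theorem~\ref{t:A} is a consequence of Theorem~\ref{t:main}, which also
describes the actions that have no global fixed point. \emph{Whenever $G$
acts on a complete CAT(0) space $X$ of dimension at most $n$, the commutator
subgroup $R_m'$ fixes a point, and there is an equivariant Lipschitz map to
$X$ from a Euclidean space of dimension at most $n$.} The results quoted
above do not give this even when $G$ is amenable.

The main step is a statement about arbitrary groups
(Theorem~\ref{t:product}). \emph{Among $(n+2)^2$ pairwise commuting finitely
generated groups of isometries of $X$, there is one whose commutator subgroup
fixes a point.} It applies to weakly branch groups as well. The principle
that commuting subgroups use up dimension is due to Bridson~\cite{Br09,Br25}.
His Helly-type criteria start from subgroups already known to have fixed
points. For semisimple actions these can be found with the help of axes, as
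in \cite{Br23,Kato}; our difficulty is to find them in the presence of
parabolic isometries. Other related results on products are Monod's splitting
theorem~\cite{Monod} and the theorem of Matte Bon, Nekrashevych and Zheng on
commensurating actions~\cite{MNZ}, which they also apply to branch groups.

Delzant and Grigorchuk constructed a finitely generated branch group mapping
onto $\Z$, and asked which virtually abelian groups are quotients of finitely
generated branch groups. For weakly branch groups, Petschick~\cite{Pet} has
shown that every finitely generated group occurs as a quotient. In
Section~\ref{s:ex} we prove the following.

\begin{theorem}\label{t:B}
Let $Q$ be a finitely generated virtually abelian group and let $n\ge1$.
There are a finitely generated geometrically branch group $G$ and an
epimorphism $G\to Q$ whose kernel has a fixed point whenever $G$ acts on a
complete CAT(0) space of dimension at most $n$.
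\end{theorem}

It follows that the properties \FA{n} are pairwise distinct within the class
of finitely generated branch groups.

\section{Definitions and notation}\label{s:def}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The derived series of a group
$H$ is $H=H^{(0)}$, $H'=H^{(1)}$, $H^{(2)},\dots$. Subgroups $L_i$
\emph{commute} if $[L_i,L_j]=1$ for $i\ne j$. We use the algebraic notion of
a branch group, as in~\cite{DG}.

\begin{definition}
A group $G$ is \emph{weakly branch} if it has a decreasing sequence of normal
subgroups $R_m$, $m\ge0$, with trivial intersection, and decompositions
\[
 R_m=V_m^{(1)}\times\dots\times V_m^{(N_m)},\qquad N_0=1,
\]
such that $G$ permutes the factors of $R_m$ transitively by conjugation, and
each factor of $R_m$ contains $N_{m+1}/N_m\ge2$ of the factors of $R_{m+1}$.
It is \emph{branch} if moreover every $R_m$ has finite index.
\end{definition}

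Suppose that $G$ acts faithfully and level transitively on a spherically
homogeneous rooted tree. Let $\rist_G(v)$ be the subgroup supported on the
subtree below the vertex $v$, and let $\rist_G(m)$ be the product of these
subgroups over level $m$. If all $\rist_G(m)$ have finite index, then $G$ is
called \emph{geometrically branch}. It is then branch, with
$R_m=\rist_G(m)$.

\begin{definition}
A CAT(0) space has \emph{dimension at most $n$} if all its compact subsets
have covering dimension at most $n$.
\end{definition}

This is Kleiner's geometric dimension~\cite{Kl}. All actions on metric spaces
are isometric. We need four standard facts about a complete CAT(0) space $X$;
for the first two see \cite[II.2]{BH}. The point at fraction $t$ of the
segment from $y$ to $z$ is denoted by $(1-t)y+tz$.

(F1) The metric is convex. Hence, if $S,T\colon X\to X$ are $1$-Lipschitz, so
is $(1-t)S+tT$. This map commutes with every isometry that commutes with $S$
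and $T$.

(F2) The projection onto a nonempty closed convex set is $1$-Lipschitz, and
commutes with the isometries preserving that set.

(F3) Call a continuous function $u\colon X\to[0,\infty)$ \emph{strongly
convex} if
\[
 u((1-t)y+tz)\le(1-t)u(y)+tu(z)-t(1-t)d(y,z)^2 .
\]
Examples are the functions $d(\cdot,y)^2$, their suprema over bounded sets of
points $y$, and averages of these. Such a function has a unique minimum point
$c$, since minimizing sequences are Cauchy, and $u(z)\ge u(c)+d(c,z)^2$ for
all $z$.

(F4) A decreasing sequence of nonempty bounded closed convex sets has
nonempty intersection. Indeed, by (F3) the projections of a given point onto
these sets form a Cauchy sequence.

\begin{notation}
Put $|g|_x=d(x,gx)$, so that $|gh|_x\le|g|_x+|h|_x$. A set $B$ of isometries
is \emph{bounded} if $Bx$ is bounded for one, hence every, point $x$. If $B$
is bounded and nonempty, we put
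\[
 \beta_B(x)=\sup_{h\in B}|h|_x .
\]
This function is convex and $2$-Lipschitz. It is invariant under the
centralizer of $B$, and
\begin{equation}\label{e:mono}
 \beta_B(Tx)\le\beta_B(x)\quad\text{if $T$ is $1$-Lipschitz and commutes with $B$.}
\end{equation}
\end{notation}

An isometry or a group is \emph{elliptic} if it fixes a point. By (F3), a
group is elliptic if and only if it is bounded. A product of finitely many
bounded sets is bounded. Hence finitely many elliptic subgroups which
normalize each other generate an elliptic subgroup.

Finally we recall a classical construction.

\begin{lemma}\label{l:affine}
Let $A$ be a finitely generated abelian normal subgroup of finite index in a
group $Q$, and let $F=Q/A$. Then $Q$ acts affinely on $A\otimes\R$, with
linear part given by conjugation, so that $a\in A$ acts as the translation by
$a\otimes1$. If $A$ is torsion-free, then $Q$ embeds with finite index in
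$(\frac1{|F|}A)\rtimes F$.
\end{lemma}

\begin{proof}
Let $\sigma\colon F\to Q$ be a section of the projection $q\mapsto\bar q$.
The elements $\alpha(q,f)=q\sigma(f)\sigma(\bar qf)^{-1}$ of $A$ satisfy
$\alpha(qq',f)=q\cdot\alpha(q',f)+\alpha(q,\bar q'f)$. Their mean
$b(q)\in A\otimes\R$ over $f\in F$ therefore satisfies
$b(qq')=q\cdot b(q')+b(q)$, and $b(a)=a\otimes1$ for $a\in A$. Let $q$ act by
$v\mapsto q\cdot v+b(q)$. The embedding is $q\mapsto(b(q),\bar q)$.
\end{proof}

This action descends to every quotient of the $F$-module $A\otimes\R$. There
it is cocompact, and it is isometric for an $F$-invariant inner product.

\section{Fixed point properties in finite dimension}\label{s:fix}

Throughout this section $n\ge1$, and $X$ is a complete CAT(0) space of
dimension at most $n$.

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated branch group acting on $X$.

\textup{a)} There are a Euclidean space $E$ with $0\le\dim E\le n$, a
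cocompact isometric action of $G$ on $E$ with finite linear part, and a
$G$-equivariant Lipschitz map $f\colon E\to X$.

\textup{b)} If $N_m>n$, then $R_m$ acts on $E$ by translations, and $R_m'$
fixes a point of $X$.

\textup{c)} If every element of $G$ acts as a semisimple isometry, then $G$
preserves a flat in $X$, possibly a single point.
\end{theorem}

\begin{theorem}\label{t:product}
Let $L_1,\dots,L_N$ be commuting finitely generated groups of isometries of
$X$. If $N\ge(n+2)^2$, then some $L_i'$ fixes a point of $X$.
\end{theorem}

\begin{remark}
The inequality in b) is sharp. If $B$ is a finitely generated branch group
mapping onto the infinite dihedral group and $n\ge2$, then $B\wr\Z/n\Z$ is
branch with $N_1=n$, and it acts on $\R^n$ so that $R_1'$ has no fixed point.
Semisimplicity is needed in c), since a group mapping onto $\Z$ acts
parabolically on the hyperbolic plane. Finite dimension is needed, since
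infinite finitely generated amenable groups act on Hilbert space without
fixed points. So is finite generation, since a countable group which is not
finitely generated does not have (FA).

Theorem~\ref{t:product} fails for $N=n$, as a product of $n$ trees shows. We
do not know whether it holds for $N=n+1$. The size of this constant has no
effect on Theorems \ref{t:A} and~\ref{t:main}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:A} from Theorem~\ref{t:main}]
Clearly (i) implies (ii). If (iii) fails, apply Lemma~\ref{l:affine} to
$Q=G/R_m'$ and $A=R_m/R_m'$. We get a cocompact action on $\R^k$ for some
$1\le k\le n$, hence an action on $\R^k\times\R^{n-k}$ without fixed point.
So (ii) implies (iii).

Assume (iii), and let $G$ act on $X$. The translations by which $R_m$ acts on
$E$ span the vector space underlying $E$. That space is thus a quotient of
the representation $(R_m/R_m')\otimes\R$, of dimension at most $n$. By (iii)
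$E$ is a point, and $G$ fixes $f(E)$.
\end{proof}

\begin{corollary}
A finitely generated geometrically branch group has \FA{n} for all $n$ if and
only if it is just infinite.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:A} and Lemma~\ref{l:affine}, the first condition holds
exactly when all the groups $R_m/R_m'$ are finite. By
\cite[Theorem~4]{Gri}, so does the second.
\end{proof}

\begin{corollary}
Let $G$ be any weakly branch group acting on $X$. If $N_m\ge(n+2)^2$, then
$A'$ is elliptic for every finitely generated subgroup $A\le R_m$. In
particular, every finitely generated subgroup of $R_m'$ fixes a point.
\end{corollary}

\begin{proof}
The projection $A_j$ of $A$ to $V_m^{(j)}$ has $N_m$ commuting conjugates in
$G$, so $A_j'$ is elliptic by Theorem~\ref{t:product}. Hence so is
$\prod_jA_j'$, which contains $A'$.
\end{proof}

We prepare the proofs of Theorems \ref{t:main} and~\ref{t:product} with five
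propositions, none of which involves branch groups. They use the dimension of
$X$ only through the following lemma.

\begin{lemma}\label{l:fibre}
Let $\Pi=\prod_{i=0}^n[0,l_i]$, with all $l_i>0$, and let
$\Phi\colon\Pi\to X$ be continuous. Then $\Phi$ is constant on some compact
connected set which meets two opposite faces of $\Pi$.
\end{lemma}

\begin{proof}
Cover $\Phi(\Pi)$ by relatively open sets of diameter less than $1/k$, with
multiplicity at most $n+1$. The components of their preimages form an open
cover of $\Pi$ of multiplicity at most $n+1$. By Lebesgue's covering theorem
\cite[Chapter~IV]{HW}, some member of such a cover meets two opposite faces.
Let $Z_k$ be its closure. A Hausdorff limit of a subsequence of $(Z_k)$ has
the required properties.
\end{proof}

We apply the lemma first to boxes built from orbits. Let $L_0,\dots,L_n$ be
commuting groups of isometries, let $S_i\subset L_i$ be finite, and let
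$x\in X$. Take sequences $\gamma_i(0),\dots,\gamma_i(l_i)$ in $L_i$ with
$\gamma_i(0)=1$ and $\gamma_i(k+1)\in\gamma_i(k)S_i$. For integers
$0\le k<l_i$ and $\theta\in[0,1]$ put
\[
 T_i^{k+\theta}=(1-\theta)\gamma_i(k)+\theta\gamma_i(k+1),\qquad
 \Phi(t_0,\dots,t_n)=T_0^{t_0}\cdots T_n^{t_n}x .
\]
The map $\Phi$ is continuous. Each $T_i^t$ is $1$-Lipschitz and commutes with
$L_j$ for $j\ne i$. Replacing the maps $T_i^{t_i}$ by
$\gamma_i(\lfloor t_i\rfloor)$ one at a time, starting from the right, we get
\begin{equation}\label{e:box}
 d\bigl(\Phi(t),\,\gamma_0(\lfloor t_0\rfloor)\cdots\gamma_n(\lfloor t_n\rfloor)x\bigr)
 \le D:=\sum_i\max_{s\in S_i}|s|_x .
\end{equation}
Note that $D$ does not depend on the lengths $l_i$.

\begin{proposition}\label{p:normal}
Among $n+1$ commuting finitely generated groups of isometries of $X$, there
is one in which every elliptic subgroup has elliptic normal closure.
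\end{proposition}

\begin{proof}
Let $L_0,\dots,L_n$ be the groups, and suppose that each $L_i$ has an
elliptic subgroup $P_i$ whose normal closure is not elliptic. The $P_i$
commute, so they have a common fixed point $x$. The set $Y_i=\Fix(P_i)$ is
closed, convex and invariant under $L_j$ for $j\ne i$. Let $S_i$ be a finite
symmetric generating set of $L_i$ containing $1$.

Given $r\ge1$, choose each sequence $\gamma_i$ so that it visits every
element of $S_i^r$. By Lemma~\ref{l:fibre} there are an index $i$ and a point
$y$ such that the coordinate $t_i$ takes every value in $[0,l_i]$ on
$\Phi^{-1}(y)$. The maps $T_j^t$ with $j\ne i$ preserve $Y_i$ and commute
with $L_i$. So $\Phi(t)\in\gamma_i(t_i)Y_i$ whenever $t_i$ is an integer, and
therefore
\[
 y\in Y_{i,r}:=\bigcap_{g\in S_i^r}gY_i .
\]
Apply \eqref{e:box} at a point of $\Phi^{-1}(y)$ with $t_i=0$. It gives
$h\in\prod_{j\ne i}L_j$ with $d(h^{-1}y,x)\le D$. Since $h$ preserves
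$Y_{i,r}$, this set meets the closed ball of radius $D$ about $x$.

Some index $i$ occurs for infinitely many $r$. By (F4) the sets $gY_i$,
$g\in L_i$, have a common point. The normal closure of $P_i$ fixes it, a
contradiction.
\end{proof}

Next we consider a tuple $\mathbf a=(a_1,\dots,a_k)$ of commuting isometries.
For $v\in\R^k$ put $\mathbf a(v)=\prod_ia_i^{\lfloor v_i\rfloor}$. Given
$x\in X$, let $\ell(v)=|\mathbf a(v)|_x$ and $D=\sum_i|a_i|_x$. The elements
$\mathbf a(u\pm v)$ and $\mathbf a(u)\mathbf a(v)^{\pm1}$ differ by a product
$\prod a_i^{e_i}$ with all $|e_i|\le1$, and such a product moves $x$ by at
most $D$. The same holds for $\mathbf a(u)$ and $\mathbf a(v)$ when
$\|u-v\|_\infty\le1$. Thus
\begin{equation}\label{e:ell}
 \ell(u\pm v)\le\ell(u)+\ell(v)+D,\qquad
 |\ell(u)-\ell(v)|\le D\ \text{ if }\|u-v\|_\infty\le1 .
\end{equation}

\begin{definition}
A vector $v\in\R^k$ is a \emph{null vector} of $\mathbf a$ if the set
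$\{\mathbf a(tv):t\in\R\}$ is bounded.
\end{definition}

By \eqref{e:ell} it is enough to test integer values of $t$, the null vectors
form a linear subspace, and $\ell$ is bounded on this subspace.

\begin{proposition}\label{p:null}
Any $n+1$ commuting isometries of $X$ have a nonzero null vector.
\end{proposition}

We find long curves on which $\ell$ is bounded, and straighten them by
cutting and rearranging, a device used by Burago for periodic
metrics~\cite{Bu}. For this we use the theorem of Stromquist and
Woodall~\cite{SW}: given $k$ nonatomic probability measures on $[0,1]$ and
$\theta\in[0,1]$, some union of at most $k$ intervals has measure $\theta$
for each of them.

\begin{proof}
Let $\mathbf a=(a_0,\dots,a_n)$. Form the map $\Phi$ on $[0,r]^{n+1}$ with
$S_i=\{a_i\}$ and $\gamma_i(k)=a_i^k$, and let $Z$ be the connected set given
by Lemma~\ref{l:fibre}. For $u,u'\in Z$, \eqref{e:box} gives
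$d(\mathbf a(u)x,\mathbf a(u')x)\le2D$, so $\ell(u-u')\le3D$. The open
$\frac12$-neighbourhood of $Z$ for the norm $\|\cdot\|_\infty$ contains a
piecewise linear path $p\colon[0,1]\to\R^{n+1}$ such that $w_r=p(1)-p(0)$ has
norm at least $r$. By \eqref{e:ell},
\[
 \ell(p(s)-p(s'))\le4D\qquad(s,s'\in[0,1]).
\]

Take $M>\sup\|p'\|_\infty$. Apply the theorem of Stromquist and Woodall to
$ds$ and to the normalizations of the $n+1$ measures $(M+p_i'(s))\,ds$. For
each $\theta\in[0,1]$ we obtain a union $J$ of at most $n+2$ intervals with
$\int_Jp'=\theta w_r$. So $\theta w_r$ is a sum of at most $n+2$ vectors of
the form $p(s)-p(s')$, and
\[
 \ell(\theta w_r)\le5(n+2)D\qquad(0\le\theta\le1).
\]
Let $v$ be an accumulation point of $w_r/\|w_r\|_\infty$ as $r\to\infty$. By
\eqref{e:ell}, $\ell(tv)\le5(n+2)D+D$ for all $t\ge0$, and $v$ is a null
vector.
\end{proof}

A parabolic isometry has no axis, but it has points at which its displacement
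can decrease only slowly. We shall need points with this property for many
isometries at once.

\begin{definition}
A point $x$ is \emph{$\varepsilon$-critical} for a function
$\varphi\colon X\to\R$ if $\varphi(z)\ge\varphi(x)-\varepsilon d(x,z)$ for
all $z\in X$. A group $L$ of isometries is \emph{aligned} if, for every
$\varepsilon>0$ and all nonempty bounded sets $B_1,\dots,B_k\subset L$, some
point is $\varepsilon$-critical for each of $\beta_{B_1},\dots,\beta_{B_k}$.
\end{definition}

By Ekeland's principle~\cite{Ek}, a continuous nonnegative function on a
complete metric space has an $\varepsilon$-critical point for every
$\varepsilon>0$. Base points chosen in a similar way underlie the rescaling
arguments of \cite{IK,HIJKW}.

\begin{proposition}\label{p:aligned}
Among $n+1$ commuting groups of isometries of $X$, one is aligned.
\end{proposition}

\begin{proof}
Suppose that none of $L_0,\dots,L_n$ is aligned. Then there are $\eta>0$ and,
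for each $i$, a finite family $\mathcal F_i$ of functions $\beta_B$ with
$B\subset L_i$, such that no point is $\eta$-critical for all members of
$\mathcal F_i$. Let $F_i$ be the sum of the members of $\mathcal F_i$. Fix
$0<\varepsilon<\eta/(n+1)$, and let $x$ be $\varepsilon$-critical for
$F_0+\dots+F_n$.

We claim that $x$ is $\varepsilon$-critical for each $F_i$. Given $z$, let
$y$ be the projection of $x$ onto $\{F_i\le F_i(z)\}$. This projection
commutes with $L_j$ for $j\ne i$, so $F_j(y)\le F_j(x)$ by \eqref{e:mono}.
The claim follows, because
\[
 F_i(z)\ge F_i(y)\ge F_i(x)-\varepsilon d(x,y)\ge F_i(x)-\varepsilon d(x,z).
\]

Choose $\varphi_i\in\mathcal F_i$ for which $x$ is not $\eta$-critical. By
convexity there is $s>0$ such that each of the sets
$Y_i=\{\varphi_i\le\varphi_i(x)-\eta s\}$ contains a point at distance $s$
from $x$. Let $\pi_i$ be the projection onto $Y_i$, and put
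\[
 U_i^t=(1-t)\,\mathrm{id}+t\pi_i,\qquad
 \Psi(t_0,\dots,t_n)=U_0^{t_0}\cdots U_n^{t_n}x\qquad(0\le t_i\le1).
\]
The map $U_i^t$ is $1$-Lipschitz, commutes with $L_j$ for $j\ne i$, and moves
$x$ by at most $s$. In particular $d(x,\Psi(t))\le(n+1)s$.

On the face $t_i=1$ we have $\varphi_i(\Psi(t))\le\varphi_i(x)-\eta s$, since
$U_i^1$ takes values in $Y_i$ and the other maps do not increase $\varphi_i$.
On the face $t_i=0$, no member of $\mathcal F_i$ is larger at $\Psi(t)$ than
at $x$, while their sum has dropped by at most $\varepsilon(n+1)s$. So on
that face
\[
 \varphi_i(\Psi(t))\ge\varphi_i(x)-\varepsilon(n+1)s>\varphi_i(x)-\eta s .
\]
Opposite faces thus have disjoint images under $\Psi$, contrary to
Lemma~\ref{l:fibre}.
\end{proof}

\begin{lemma}\label{l:critical}
\textup{a)} If $x$ is $\varepsilon$-critical for $z\mapsto|g|_z$, then
$|g^2|_x\ge(2-\varepsilon)|g|_x$.

\textup{b)} Let $v$ be a null vector of a commuting tuple $\mathbf a$, and
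let $B=\{\mathbf a(tv):t\in\R\}$. If $x$ is $\frac12$-critical for $\beta_B$,
then $\beta_B(x)\le9\sum_{v_i\ne0}|a_i|_x$.
\end{lemma}

\begin{proof}
a) Let $y$ be the midpoint of $[x,gx]$. By convexity and criticality,
\[
 \tfrac12|g^2|_x\ge|g|_y\ge|g|_x-\tfrac\varepsilon2|g|_x .
\]

b) Discard the $a_i$ with $v_i=0$, and put $D=\sum|a_i|_x$ and
$\beta=\beta_B(x)$. Let the function $u(z)=\sup_{h\in B}d(z,hx)^2$ attain its
minimum $\rho^2$ at $c$. Since $1\in B$ and $u(x)=\beta^2$, we have
$d(x,c)\le\rho\le\beta$. For $h,h'\in B$, the point $h^{-1}h'x$ lies within
$D$ of $Bx$. Hence $u(hc)\le(\rho+D)^2$, and (F3) gives
$|h|_c^2\le2\beta D+D^2$. On the other hand $\beta_B(c)\ge\beta/2$ by
criticality. So $\beta^2\le8\beta D+4D^2$, which implies $\beta\le9D$.
\end{proof}

The next proposition produces elliptic elements. At critical points, each
step down the derived series gives displacements of a smaller order of
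magnitude, whereas commuting isometries can show at most $n$ orders of
magnitude. We use the main theorem of~\cite{Poly} in the following form. If a
function $\lambda\colon H\to[0,\infty)$ on a group satisfies
$\lambda(gh)\le\lambda(g)+\lambda(h)$ and $\lambda(g^k)=|k|\lambda(g)$ for
all $g,h\in H$ and $k\in\Z$, then $\lambda$ vanishes on $H'$.

\begin{proposition}\label{p:scales}
Let $L_0,\dots,L_n$ be commuting countable groups of isometries of $X$ which
generate an aligned group $H$. Then, for some $i$, every element of
$L_i^{(n)}$ is elliptic.
\end{proposition}

\begin{proof}
For every tuple $\mathbf a\in L_0\times\dots\times L_n$ fix a nonzero null
vector $v$, by Proposition~\ref{p:null}, and let
$B_{\mathbf a}=\{\mathbf a(tv):t\in\R\}$. The sets $B_{\mathbf a}$ and the
singletons of $H$ form a countable family of bounded sets. Enumerate it, and
choose a point $x_j$ which is $\frac1j$-critical for the functions $\beta_B$
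of its first $j$ members.

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. Call
$b\in H$ \emph{visible} if $|b|_{x_j}>0$ for $\omega$-almost all $j$. Every
non-elliptic element is visible. For visible $b$ put
\[
 \lambda_b(g)=\lim_\omega\frac{|g|_{x_j}}{|b|_{x_j}}\in[0,\infty].
\]
Say that a visible element $c$ has the same \emph{scale} as $b$ if
$0<\lambda_b(c)<\infty$, and a smaller scale if $\lambda_b(c)=0$. The scales
form a totally ordered set.

On the subgroup $H_b=\{\lambda_b<\infty\}$ the function $\lambda_b$ is
symmetric and subadditive, and $\lambda_b(g^2)=2\lambda_b(g)$ by
Lemma~\ref{l:critical}a). For $1\le k\le2^r$ it follows that
\[
 2^r\lambda_b(g)=\lambda_b(g^{2^r})\le\lambda_b(g^k)+(2^r-k)\lambda_b(g).
\]
Hence $\lambda_b(g^k)=|k|\lambda_b(g)$ for all $k\in\Z$, and $\lambda_b$
vanishes on $H_b'$.

Let $c\in L_i^{(k+1)}$ be visible. Then $c\in\langle S\rangle'$ for some
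finite set $S\subset L_i^{(k)}$. Choose $b\in S$ which maximizes
$|\cdot|_{x_j}$ on $S$ for $\omega$-almost all $j$. Then $b$ is visible
because $c$ is, and $S\subset H_b$. So $\lambda_b(c)=0$. Thus $L_i^{(k)}$
contains a visible element of larger scale than $c$.

Suppose now that every $L_i^{(n)}$ contains a non-elliptic element. By the
last paragraph, every $L_i$ contains elements of $n+1$ different scales. We
can therefore choose successively visible elements $a_i\in L_i$,
$0\le i\le n$, of pairwise different scales. Let $v$ be the null vector fixed
for this tuple $\mathbf a$. Among the $a_i$ with $v_i\ne0$, let $b=a_k$ have
the largest scale. Then $\lambda_b$ vanishes on the other $a_i$ with
$v_i\ne0$, so
\[
 \lambda_b(\mathbf a(tv))=\bigl|\lfloor tv_k\rfloor\bigr|\qquad(t\in\R).
\]
But Lemma~\ref{l:critical}b), applied at $x_j$ for large $j$, gives
$\lambda_b(\mathbf a(tv))\le9$ for all $t$. This is a contradiction.
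\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
Consider the following properties of a group $L$ of isometries.

(1) Every elliptic subgroup of $L$ has elliptic normal closure in $L$.

(2) Every element of $L^{(n)}$ is elliptic.

\noindent By Proposition~\ref{p:normal}, at most $n$ of the $L_i$ fail (1).
Fewer than $(n+1)^2$ of them fail (2). Indeed, any $(n+1)^2$ of them can be
divided into $n+1$ blocks of size $n+1$; one block generates an aligned group
by Proposition~\ref{p:aligned}, and one member of that block satisfies (2) by
Proposition~\ref{p:scales}. After renumbering, we thus have $n+1$ groups
$L_0,\dots,L_n$ satisfying both (1) and (2).

Choose a maximal set $I\subset\{0,\dots,n\}$, possibly empty, for which some
tuple $\mathbf c=(c_i)_{i\in I}$ with $c_i\in L_i$ has no nonzero null
vector. By Proposition~\ref{p:null} there is an index $j\notin I$. Put
$L=L_j$. By (1), any finite set of elliptic elements of $L$ has elliptic
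normal closure. In particular the elliptic elements form a normal subgroup
$K$ of $L$. Since $L'$ is the normal closure of finitely many commutators, it
suffices to prove that $L'\subset K$.

Let $a\in L$. By the choice of $I$ and $\mathbf c$, there is a unique
$\tau(a)\in\R^I$ such that $(1,\tau(a))$ is a null vector of
$(a,\mathbf c)$; that is, such that
\[
 \{a^k\,\mathbf c(k\tau(a)):k\in\Z\}\quad\text{is bounded.}
\]
The map $\tau\colon L\to\R^I$ has three properties.

(i) $\tau(a)=0$ if and only if $a\in K$. This is the definition.

(ii) $\tau(a^b)=\tau(a)$ for $a,b\in L$. Indeed, $b$ commutes with the $c_i$,
and a conjugate of a bounded set is bounded.

(iii) $\tau(ab)=\tau(a)+\tau(b)$ if $[a,b]\in K$. To see this, let $Y$ be the
fixed set of the normal closure of $[a,b]$ in $L$. It is nonempty by (1), and
invariant under $L$ and the $c_i$. On $Y$ the isometries $a$ and $b$ commute.
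So $(ab)^k\mathbf c(k\tau(a)+k\tau(b))$ acts on $Y$ as the product of
$a^k\mathbf c(k\tau(a))$, of $b^k\mathbf c(k\tau(b))$, and of an element of a
fixed finite set. Boundedness can be tested at a point of $Y$, and (iii)
follows.

Suppose that $L^{(k+1)}\subset K$ for some $k\ge1$. By (iii), $\tau$ is a
homomorphism on $L^{(k)}$. Let $a,b\in L^{(k-1)}$ and $g=[a,b]\in L^{(k)}$.
Then $\tau([g,a])=-\tau(g)+\tau(g^a)=0$ by (ii), so $[g,a]\in K$. Since
$a^b=ag$, properties (ii) and (iii) give
\[
 \tau(a)=\tau(ag)=\tau(a)+\tau(g).
\]
Hence $g\in K$, and so $L^{(k)}\subset K$. Starting from (2) and descending,
we reach $L'\subset K$.
\end{proof}

It remains to understand actions of virtually abelian groups.

\begin{proposition}\label{p:va}
Let $Q$ act on $X$, and let $A\cong\Z^k$ be a normal subgroup of finite
index. There is a quotient $E$ of the $Q/A$-module $A\otimes\R$, with
$\dim E\le n$, and a Lipschitz map $f\colon E\to X$ which is equivariant for
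the action of Lemma~\ref{l:affine}.
\end{proposition}

\begin{proof}
Let $W\subset A\otimes\R=\R^k$ be the space of null vectors of a basis of
$A$. By \eqref{e:ell}, $v\in W$ if and only if the elements of $A$ within any
given distance of $\R v$ form a bounded set of isometries. Hence $W$ is
invariant under conjugation by $Q$. Put $E=\R^k/W$, with an invariant inner
product, and let $o$ be its origin. By Proposition~\ref{p:null}, any $n+1$
basis vectors are linearly dependent modulo $W$. So $\dim E\le n$.

Fix $x\in X$. The function $\ell$ is bounded on $W$, and grows at most
linearly on a complement of $W$. By \eqref{e:ell} and the finiteness of
$Q/A$, there is a constant $C$ with
\begin{equation}\label{e:coarse}
 d(x,qx)\le C\|qo-o\|+C\qquad(q\in Q).
\end{equation}
If $E$ is a point, then $Q$ is elliptic and we are done. Otherwise choose
$\rho$ so that the open $\rho$-balls about the points of $Qo$ cover $E$. For
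$p\in E$ and $z\in X$ put
\[
 r(p,z)=\sup\{d(z,qx)^2: q\in Q,\ \|qo-p\|<\rho\}.
\]
This function is lower semicontinuous in $p$, is bounded on bounded sets by
\eqref{e:coarse}, and satisfies $r(qp,qz)=r(p,z)$. Let $u_p(z)$ be the mean
of $r(\cdot,z)$ over the unit ball about $p$. Then $u_p$ is strongly convex.
Its minimum point $f(p)$ depends equivariantly on $p$.

Let $p,p'$ range over a fixed ball of $E$. By \eqref{e:coarse}, all the
points $qx$ involved in $u_p$ and $u_{p'}$ lie in a fixed closed ball
$\Omega$ about $x$, of radius $M$ say. Then $u_p(x)\le M^2$, so
$f(p)\in\Omega$ by (F3), and likewise $f(p')\in\Omega$. The functions being
averaged are $4M$-Lipschitz on $\Omega$, and the symmetric difference of the
unit balls about $p$ and $p'$ has volume $O(\|p-p'\|)$. So $u_p-u_{p'}$ is
$C'\|p-p'\|$-Lipschitz on $\Omega$, for a constant $C'$. Using (F3) twice,
\begin{align*}
 2\,d(f(p),f(p'))^2&\le(u_p-u_{p'})(f(p'))-(u_p-u_{p'})(f(p))\\
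 &\le C'\|p-p'\|\,d(f(p),f(p')).
\end{align*}
Thus $f$ is Lipschitz on every ball. By equivariance and cocompactness, it is
Lipschitz on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
a) Choose a level $l$ with $N_l\ge(n+2)^2$. The group $R_l$ has finite index
in $G$, so it and its direct factors are finitely generated. By
Theorem~\ref{t:product} the commutator subgroup of one factor is elliptic.
The factors are conjugate and commute, so $R_l'$ is elliptic. The finitely
generated virtually abelian group $Q=G/R_l'$ acts on the nonempty closed
convex set $Y=\Fix(R_l')$. Apply Proposition~\ref{p:va} to this action.

b) Write $R_m=V_1\times\dots\times V_N$ with $N>n$, and let $\vec E$ be the
vector space underlying $E$. Let $E_i\subset\vec E$ be spanned by the
translations in the image of $V_i$. A subgroup of finite index in $V_i$ acts
by translations. The product of these subgroups has finite index in $G$, so
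it acts cocompactly, and $\vec E=E_1+\dots+E_N$.

The linear part of $V_i$ preserves $E_i$. It is trivial on $E_j$ for
$j\ne i$, since $V_i$ commutes with $V_j$. Let $M_i$ be the orthogonal
complement of its space of fixed vectors. Then $M_i$ is spanned by the
vectors $g\cdot e-e$ with $g\in V_i$ and $e\in\vec E$, so $M_i\subset E_i$.
Hence $V_j$ fixes the vectors of $M_i$, and $M_i\perp M_j$, for $j\ne i$. The
$N$ spaces $M_i$ have the same dimension, because the $V_i$ are conjugate. As
$N>\dim E$, they are all zero. So $R_m$ acts by translations. Then $R_m'$
acts trivially on $E$, and fixes every point of $f(E)$.

c) Keep the notation of a). The action of $Q$ on $Y$ is semisimple, by (F2).
Let $A$ be an abelian normal subgroup of finite index in $Q$, with a finite
generating set $S$ invariant under conjugation by $Q$. For $a\in S$, the
projection onto the set of points of $Y$ least displaced by $a$ commutes with
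$A$. Composing these projections and using \eqref{e:mono}, we see that these
sets have a nonempty intersection $Z$. It is closed, convex and
$Q$-invariant, and each $a\in S$ has constant displacement on it.

By \cite[II.6.15]{BH}, $Z$ splits as $Z_0\times\mathcal H$, with $\mathcal H$
a Hilbert space, so that all isometries respect the splitting and those of
constant displacement are the translations of $\mathcal H$. Thus $Q$ acts on
$Z_0$ through the finite group $Q/A$, and fixes a point $z_0$. The subspace
$\{z_0\}\times\mathcal H$ is an invariant flat, of dimension at most $n$.
\end{proof}

\section{A branch group with a prescribed virtually abelian quotient}\label{s:ex}

We now prove Theorem~\ref{t:B}. We follow the method by which
P.~M.~Neumann~\cite{Neu} and Segal~\cite{Seg} build branch groups from
perfect groups. We add abelian generators, and detect them by counting their
occurrences among sections. This count plays the role of the exponent of the
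adding machine in~\cite{DG}.

By Lemma~\ref{l:affine}, $Q$ is a subgroup of finite index in a group
$\Gamma=A\rtimes F$, with $A$ free abelian of finite rank and $F$ finite. Fix
$d\ge168$ so large that $\Alt(d)$ does not embed in $O(n)$. For $k\ge1$, let
the alphabet $\Sigma_k$ be the disjoint union of $\{0,1,\dots,d-1\}$ and two
copies of $\Gamma/2^kA$. Let $\Gamma$ act trivially on the first part, and by
left multiplication on the other two. It acts by even permutations, $F$ acts
faithfully, and each nonzero $a\in A$ acts nontrivially for all large $k$.

The group $\langle s,t\mid s^2=t^3=(st)^7=1\rangle$ is perfect, and by a
theorem of Conder~\cite{Con} it maps onto every alternating group of degree
at least $168$. Choose such a map to each $\Alt(\Sigma_k)$. Let
$P\le\prod_k\Alt(\Sigma_k)$ be generated by the $F$-conjugates of the image
of the product map. Then $P$ is finitely generated and perfect, is normalized
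by $F$, and projects onto every factor.

Let $\Tree_m$ be the rooted tree of finite words $y_{m+1}y_{m+2}\cdots y_l$
with $y_k\in\Sigma_k$. For $a\in A$ and $p\in P$, define automorphisms
$\tilde a$ and $\tilde p$ of each tree $\Tree_m$ by
\[
 \tilde a(0^j1yw)=0^j1\,a(y)\,w,\qquad \tilde p(0^j2yw)=0^j2\,p(y)\,w .
\]
Here $j\ge0$, $y$ is a letter and $w$ is a word, and all other words are
fixed. These formulas define commuting actions of $A$ and $P$, and the action
of $A$ is faithful. Let $\Alt(\Sigma_{m+1})$ act on the first letter, and put
\[
 B_m=\langle\Alt(\Sigma_{m+1}),\tilde A,\tilde P\rangle\le\operatorname{Aut}(\Tree_m),
 \qquad B=B_0 .
\]
These groups are finitely generated. We write $g|_v$ for the section of $g$
at a vertex $v$, defined by $g(vw)=g(v)\,g|_v(w)$. We write $v*h$ for the
automorphism which acts as $h$ below $v$ and trivially elsewhere.

\begin{lemma}\label{l:wreath}
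For every $m$ we have $B_m=B_{m+1}\wr\Alt(\Sigma_{m+1})$, the permutational
wreath product.
\end{lemma}

\begin{proof}
We have $\tilde a=(0*\tilde a)(1*a)$ and $\tilde p=(0*\tilde p)(2*p)$, where
$a$ and $p$ act as elements of $\Alt(\Sigma_{m+2})$. So $B_m$ is contained in
the wreath product.

Conversely, for $q\in P$ the element $(0*\tilde q)(3*q)$ is conjugate to
$\tilde q$ under $\Alt(\Sigma_{m+1})$. The commutator of $\tilde p$ with it
is $0*[\tilde p,\tilde q]$. Since $P$ is perfect, $B_m$ contains
$0*\tilde P$, and hence $2*\Alt(\Sigma_{m+2})$. By conjugation it contains
$1*a$, and hence $0*\tilde a$, for all $a\in A$. Conjugating again, we find
$y*B_{m+1}\le B_m$ for every letter $y$.
\end{proof}

\begin{lemma}\label{l:chi}
There is a homomorphism $\chi\colon B\to A$ with $\chi(\tilde a)=a$ for all
$a\in A$. Its kernel is $B'$.
\end{lemma}

\begin{proof}
Let $\xi_m$ denote the prefix of length $m$ of an infinite word $\xi$. Every
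$g\in B$ has the following two properties.

(i) For every $\xi$ there are $a\in A$ and $p\in P$ with
$g|_{\xi_m}=\tilde a\tilde p$ for all large $m$.

(ii) For all but finitely many $\xi$, the section $g|_{\xi_m}$ is trivial for
large $m$.

\noindent Indeed, they hold for the elements of the three generating
subgroups, where the only exceptional word is $000\cdots$. They pass to
products because $(gh)|_v=g|_{h(v)}\,h|_v$.

The element $a$ in (i) is unique; call it $c(g,\xi)$. We have
$c(gh,\xi)=c(g,h\xi)+c(h,\xi)$. So $\chi(g)=\sum_\xi c(g,\xi)$, a finite sum
by (ii), defines a homomorphism with $\chi(\tilde a)=a$. Since $P$ and
$\Alt(\Sigma_1)$ are perfect, $\tilde A$ maps onto $B/B'$. Hence
$\ker\chi=B'$.
\end{proof}

Let $F$ act on $\Tree_0$ by acting on every letter of a word. This action
normalizes $\Alt(\Sigma_1)$ and $\tilde P$, and $f\in F$ conjugates
$\tilde a$ to $\widetilde{faf^{-1}}$. All sections of a nontrivial element of
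$F$ are nontrivial, so $F\cap B=1$ by (ii). Thus $B\rtimes F$ acts faithfully
on $\Tree_0$, and $\chi$ extends to an epimorphism $B\rtimes F\to\Gamma$ with
kernel $B'$. Let $G$ be the preimage of $Q$.

\begin{lemma}\label{l:G}
The group $G$ is finitely generated and geometrically branch. The kernel $B'$
of $G\to Q$ is the normal closure of $\Alt(\Sigma_1)$ in $G$.
\end{lemma}

\begin{proof}
The group $G$ has finite index in $B\rtimes F$, so it is finitely generated.
By Lemma~\ref{l:wreath}, $B$ acts on level $m$ as an iterated wreath product
of alternating groups, which is transitive and perfect. Hence $B'$, and
therefore $G$, is level transitive. By the same lemma, the stabilizer of
level $m$ in $B$ is the product of the groups $v*B_m$ over that level. Each
of them meets $G$ in a subgroup of finite index. So $\rist_G(m)$ has finite
index in $G$.

Let $K\le B'$ be the normal closure of $\Alt(\Sigma_1)$ in $G$. For
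$b\in B_1$ and distinct letters $y,z$, the element
$e(b;y,z)=(y*b)(z*b)^{-1}$ is a commutator in $B$, so it lies in $G$. If
$\sigma\in\Alt(\Sigma_1)$ fixes $z$ and sends $y$ to $y'\ne y$, then
\[
 e(b;y,y')=e(b;y,z)\,\sigma\,e(b;y,z)^{-1}\sigma^{-1}\in K .
\]
For distinct $y,z,z'$ we also get $y*[b,b']=[e(b;y,z),e(b';y,z')]\in K$.
These elements and $\Alt(\Sigma_1)$ generate the kernel of the homomorphism
$B_1\wr\Alt(\Sigma_1)\to B_1/B_1'$ which multiplies the coordinates. That
kernel contains $B'$, so $K=B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $G$ act on a complete CAT(0) space $X$ of dimension at most $n$, and take
$f\colon E\to X$ as in Theorem~\ref{t:main}. The finite simple group
$\Alt(\Sigma_1)$ fixes a point of $E$ and does not embed in $O(n)$. So it
acts trivially on $E$. By Lemma~\ref{l:G} the kernel of $G\to Q$ also acts
trivially on $E$, and therefore fixes every point of $f(E)$.
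\end{proof}

\begin{corollary}
For every $n\ge2$ there is a finitely generated geometrically branch group
which has \FA{n-1} but not \FA{n}.
\end{corollary}

\begin{proof}
Let $Q=\Z^n\rtimes F$, where $F$ is the group of signed permutation matrices,
and let $G$ be given by Theorem~\ref{t:B}. Through $Q$ it acts on $\R^n$
without a fixed point. If $G$ acts on a complete CAT(0) space of dimension at
most $n-1$, then $Q$ acts on the nonempty fixed set of the kernel. Since $F$
is irreducible on $\R^n$, the space $E$ of Proposition~\ref{p:va} is a point.
Its image is fixed by $G$.
\end{proof}

\end{document}
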